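# Logarithmic Equidistribution of Dynamically Small Points over the Function Field of a Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be the function field of a curve in characteristic zero. Faber and Gubler showed that generic points of small dynamical height are equidistributed at every place of $K$, with respect to continuous test functions. We allow test functions with logarithmic poles along an arbitrary divisor. For products of rational maps and abelian varieties, in any dimension, this stronger conclusion holds for all generic sequences of small Moriwaki height exactly when no rational factor has an exceptional point. For preperiodic points, preperiodic subvarieties and backward orbits it holds without that restriction, and also for triangular polynomial endomorphisms of $\mathbb P^d$. We give applications to integral points.

## 1. Introduction

An arithmetic equidistribution theorem usually tests Galois orbits against continuous functions. The functions that occur in Diophantine problems are local heights, which have logarithmic poles, and a single conjugate lying very near a pole can spoil the limit. Our goal is to decide when this happens over the function field of a curve.

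Let $\mathcal B$ be a smooth projective geometrically connected curve over a field $k$ of characteristic zero, and put $K=k(\mathcal B)$. A *dynamical system* $(X,\varphi,L)$ over $K$ is an endomorphism $\varphi$ of a projective variety $X$, with an ample line bundle $L$ such that $\varphi^*L\cong L^q$ for some $q\ge2$. It has a dynamical height $h_\varphi$ and, at each place $v$, an invariant probability measure $\mu_{\varphi,v}$ on the Berkovich space $X_v^{\rm an}$. Write $\mu_{x,v}$ for the probability measure on the Galois orbit of a closed point $x$.

A sequence $(x_n)$ is *generic* if each proper closed subset contains only finitely many of its terms. Faber's theorem [Fab, Thm. 1.1] says that $\mu_{x_n,v}\to\mu_{\varphi,v}$ weakly if $(x_n)$ is generic and $h_\varphi(x_n)\to0$. We call $(x_n)$ *logarithmically equidistributed* if
$$\lim_{n\to\infty}\int f\,d\mu_{x_n,v}=\int f\,d\mu_{\varphi,v}$$
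for every place $v$, every effective Cartier divisor $D$, and every continuous function $f$ on $X_v^{\rm an}\smallsetminus D_v^{\rm an}$ with $|f|=O(1+\lambda_v)$. Here $\lambda_v\ge0$ is a local height for $D$.

When $k$ is finitely generated, we call $(x_n)$ *arithmetically small* if its canonical Moriwaki heights tend to zero (§2.3). This condition, called numerical smallness in [GSYY], implies $h_\varphi(x_n)\to0$. An *exceptional point* of a rational map is a geometric point with finite backward orbit.

**Theorem 1.1.** *Suppose $k$ is finitely generated over $\mathbb Q$. Let $X=A\times(\mathbb P^1)^r$ and $\varphi=(\varphi_A,f_1,\dots,f_r)$, where $\varphi_A$ is a polarized endomorphism of an abelian variety $A$ and the $f_i$ are rational maps, all with the same $q$. The following are equivalent:*

1. *No $f_i$ has an exceptional point.*
2. *Every generic arithmetically small sequence in $X$ is logarithmically equidistributed.*

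We allow $A=0$ or $r=0$. For the small points produced by the dynamics itself, the obstruction disappears. Call an endomorphism of $\mathbb P^d$ *triangular* if it has the affine form
$$\big(P_1(z_1),\,P_2(z_1,z_2),\,\dots,\,P_d(z_1,\dots,z_d)\big),$$
where $P_i$ is a polynomial of total degree $q$ in which $z_i^q$ occurs.

**Theorem 1.2.** *Let $k$ be any field of characteristic zero. Let $(X,\varphi,L)$ be a product of polarized endomorphisms of abelian varieties, rational maps and triangular maps, and let $\beta\in X$ be a closed point. Every generic sequence of preperiodic points, and every generic sequence in $\bigcup_m\varphi^{-m}(\beta)$, is logarithmically equidistributed.*

The positive assertions are cases of Theorem 4.1. That theorem applies to any dynamical system on a smooth variety, under a condition on its complex fibers. We cannot verify the condition in general, so the extension of Theorem 1.2 to all dynamical systems remains open (Conjecture 5.4).

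Faber's theorem, found independently by Gubler [Gub], is modeled on Yuan's [Yua]. It has been extended to adelic curves, quasi-projective varieties and finitely generated fields [CM, YZ, BC, GSYY], with continuous test functions. Chambert-Loir/Thuillier [CLT] allowed logarithmic poles along divisors of minimal height, which here means $h_\varphi(D)=0$. Ballaÿ/Sombra [BS] extended this to more general heights. Examples in [Aut, BIR] show that the condition on $D$ cannot simply be dropped.

Results for divisors of positive height concern special situations. They include torsion points on $\mathbb G_m$ and on elliptic curves [BIR, Pet09], torsion points on abelian varieties over global function fields [dJLoS] (see also [dJLaS]), and totally Fatou points of $\mathbb P^1$ [Pet08]. Szpiro/Tucker [ST] treat every rational map, but average over all points of period $n$, or all $n$th preimages, rather than over one Galois orbit.

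In section 2 we turn small points into curves in a complex manifold and show that they converge as currents. Section 3 uses the dynamics to construct test functions. In section 4 we insert them into Jensen's formula on those curves. The outcome is that the curves meet $D$ so often away from $v$ that no excess is left for $v$. Section 5 contains applications, and section 6 three auxiliary lemmas.

## 2. Arithmetic Intersection Theory over Function Fields

### 2.1. Notation and Terminology

In sections 2–4, $X$ is smooth and geometrically connected of dimension $d\ge1$. Heights and intersection numbers are normalized as in [Fab]. We write $\overline L$ for $L$ with its invariant metrics, $(L^d)=\deg_L X$, and $n_v=[k(v):k]$.

**2.1.1.** Let $D$ be a reduced effective divisor on $X$. Extend it to an effective Cartier divisor $\overline D$ on a $\mathcal B$-model, with local heights $\lambda_v\ge0$. For $x\notin D$,
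$$h_{\overline D}(x)=\sum_v n_v\int\lambda_v\,d\mu_{x,v}.\tag{2.1}$$
Let $(x_n)$ be generic with $h_\varphi(x_n)\to0$. Faber's theorem, applied to truncations of $\lambda_v$, gives
$$\liminf_n\int\lambda_v\,d\mu_{x_n,v}\ge\int\lambda_v\,d\mu_{\varphi,v}.\tag{2.2}$$
The right side is finite by Proposition 2.1. The integrals converge to it exactly when $\lambda_v$ is uniformly integrable for the $\mu_{x_n,v}$ with $n$ large. Logarithmic equidistribution means that this holds for all $D$ and $v$.

Under a finite extension of $K$, the measure $\mu_{x,v}$ is an average, with fixed positive weights, of the images of the measures of a point above $x$ at the places above $v$. Logarithmic equidistribution is therefore unaffected by finite extensions. We assume $\sqrt{-1}\in k$.

**2.1.2.** Replace $L$ by a very ample power. Over a small enough affine open set $\mathcal U\subset\mathcal B$ we have:

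- a smooth projective model $\pi:\mathcal X\to\mathcal U$ to which $\varphi$ extends;
- a relatively very ample extension $\mathcal L$ of $L$ with $\varphi^*\mathcal L\cong\mathcal L^q$;
- a morphism $p:\mathcal X\to\mathbb P^d$ with $p^*O(1)=\mathcal L$;
- a reduced divisor $\mathcal D=\overline D|_{\mathcal X}$ containing no fiber.

Given an embedding $\iota:k\to\mathbb C$, we use the same letters for the associated complex spaces. Let $\kappa$ be a Kähler form on $\mathcal X$ that is the curvature of a metric on $\mathcal L$. Put
$$\Phi_j=p\circ\varphi^j,\qquad \omega_j=q^{-j}\Phi_j^*\omega_{FS}.$$
By Tate's argument, the local potentials of $\omega_j$ and of $q^{-j}\varphi^{j*}\kappa$ converge locally uniformly, with error $O(q^{-j})$. The limit is a continuous potential $g$ of the *Green current* $\omega$, and $\varphi^*\omega=q\omega$. The equilibrium measure of the fiber $X_t$ is $\mu_t=(\omega|_{X_t})^d/(L^d)$. Set
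$$T=\omega^d/(L^d),\qquad \mu=(\omega|_{\mathcal D})^d/(L^d).$$
The measure $\mu$ does not charge nowhere dense analytic subsets of $\mathcal D$.

A closed point $x\in X$ gives a possibly reducible complex curve $C_x\subset\mathcal X$ and a current $T_x=[C_x]/\deg x$.

We normalize $dd^c\log|s|=[s=0]$, abbreviate plurisubharmonic to psh, and write $F^+=\max(F,0)$. We use the calculus of [BT], including the Chern–Levine–Nirenberg (CLN) inequalities.

### 2.2. Three Height Formulas

**Proposition 2.1.**

1. *Let $(x_n)$ be generic with $h_\varphi(x_n)\to0$. If $\mathcal M$ is a line bundle on a $\mathcal B$-model of a birational modification of $X$, then $h_{\mathcal M}(x_n)\to\overline L^d\mathcal M/(L^d)$.*
2. $\displaystyle \overline L^d\,\overline D=(\overline L|_D)^d+(L^d)\sum_vn_v\int\lambda_v\,d\mu_{\varphi,v}.$
3. *For every embedding $\iota$, we have $(\overline L|_D)^d=(L^d)\,\mu(\mathcal D)$.*

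*Proof.* Part 2 is the Mahler formula of [CLT, Thms. 1.4 and 4.1]; see [GH] for arbitrary non-archimedean fields. Part 3 is [GV, Thm. B].

Part 1 is proved as in [Fab, §4] and [CLT]. Suppose $\overline L^d\mathcal M>0$, and write $\mathcal M=\mathcal M_1-\mathcal M_2$ with $\mathcal M_i$ ample. For large $N$,
$$(N\overline L+\mathcal M_1)^{d+1}>(d+1)(N\overline L+\mathcal M_1)^d\mathcal M_2 .$$
This persists for nef models $\mathcal L'$ close to $\overline L$, so $N\mathcal L'+\mathcal M$ is big by Siu's theorem. Genericity then gives $\liminf h_{\mathcal M}(x_n)\ge0$. Now apply this to $\pm\mathcal M$ plus rational multiples of a fiber. ∎

### 2.3. Arithmetically Small Points as Currents

Suppose $k$ is finitely generated, of transcendence degree $\ell$. Spread $\mathcal X\to\mathcal U\to\operatorname{Spec}k$ out to quasi-projective arithmetic varieties $\mathfrak X\to\mathfrak U\to\mathfrak S$, of dimensions $d+\ell+2$, $\ell+2$ and $\ell+1$. We use three facts about the adelic line bundles of Yuan/Zhang.

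- The bundle $\mathcal L$ has a nef adelic extension $\widehat L$ with $\varphi^*\widehat L=q\widehat L$. Its curvature restricts to $\omega$ [YZ, Thm. 6.1.1].
- Intersection numbers of nef bundles are nonnegative. They remain so if one factor is replaced by an effective one [YZ, §§4.1, 5.1].
- If $\widehat A,\widehat B$ are nef in dimension $N$ and $\widehat A^N>N\widehat A^{N-1}\widehat B$, then $\widehat A-\widehat B$ is big [YZ, Thm. 5.2.2].

A subscript $x$ denotes intersection on the closure of $x$. The canonical Moriwaki height [Mor] attached to a nef $\widehat H$ on a model of $K$ is
$$h^{\widehat H}(x)=(\widehat L\,\widehat H^{\ell+1})_x/\deg x .$$
A sequence is *arithmetically small* if all these heights tend to zero. By the third fact, one nef and big $\widehat H$ suffices. Note that $h^{\widehat H}\circ\varphi=q\,h^{\widehat H}$.

For a rational function $\rho$, let $\widehat H_\rho$ be the pullback of $O(1)$ with its canonical metric on $\mathbb P^1_{\mathbb Z}$. It is nef, has curvature $dd^c\log^+|\rho|$, and has numerically trivial square. Fix a transcendence basis $a_1,\dots,a_\ell$ of $k$, and put $\mathbf H=\widehat H_{a_1}\cdots\widehat H_{a_\ell}$. The curvature of $\mathbf H$ is a measure $d\iota$ on $\mathfrak S(\mathbb C)$, of mass $c_0>0$. Almost every point for $d\iota$ is an embedding of $k$.

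Write $[f]$ for the trivial bundle with $\|1\|=e^{-f}$ at infinity. Intersecting with $[1]\mathbf H$ gives $c_0$ times the geometric intersection number over $k$. In particular, arithmetic smallness implies $h_\varphi(x_n)\to0$.

The next device comes from the proof of relative equidistribution in [Mor, YZ].

**Lemma 2.2.** *In dimension $m+r$, let $\widehat A,\widehat B,\widehat H_1,\dots,\widehat H_r$ be nef, with each $\widehat H_i^2$ numerically trivial. If*
$$(\widehat A^m-m\widehat A^{m-1}\widehat B)\,\widehat H_1\cdots\widehat H_r>0,$$
*then $\widehat A-\widehat B+c\sum\widehat H_i$ is big for large $c$.*

*Proof.* Put $\widehat A_c=\widehat A+c\sum\widehat H_i$. Then $\widehat A_c^{m+r}-(m+r)\widehat A_c^{m+r-1}\widehat B$ is a polynomial in $c$ of degree $r$. Its leading coefficient is $(m+r)!/m!$ times the displayed number. ∎

Extend $\mathcal D$ to an effective arithmetic divisor $\widehat D$ on a compactification of $\mathfrak X$. Choose a smooth metric for which its Green function $\lambda$ is at least $1$. Limit currents of small curves are also studied by Ji/Xie [JX]; we need the following precise statement.

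**Proposition 2.3.** *Let $(x_n)$ be generic and arithmetically small. There are an embedding $\iota$ and finite convex combinations $T_m$ of the currents $T_{x_n}$, $n\ge m$, such that*
$$T_m\to T\qquad\text{and}\qquad\int_{\mathcal X}\lambda\,\omega\wedge T_m\to0 .$$

*Proof.* **Step 1** (Smallness against all bundles). We claim that, for every nef $\widehat N$ on an open subset of $\mathfrak X$,
$$(\widehat L\widehat N\mathbf H)_{x_n}=o(\deg x_n).\tag{2.3}$$
Let $\widehat M$ be ample on a compactification of $\mathfrak U$. Smallness for $\widehat M+\sum\widehat H_{a_i}$ gives (2.3) for $\widehat N=\widehat M$.

The number $(\widehat M^2\mathbf H)_{x_n}$ is a fixed positive multiple of $\deg x_n$. So $((\widehat L-\widehat M)\widehat M\mathbf H)_{x_n}<0$ for large $n$, and no bundle $\widehat L-\widehat M+c\sum\widehat H_{a_i}$ is big on the closure of $x_n$. Lemma 2.2 yields $(\widehat L^2\mathbf H)_{x_n}\le2(\widehat L\widehat M\mathbf H)_{x_n}$. This is (2.3) for $\widehat N=\widehat L$.

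Finally, $\widehat L+\widehat M$ is nef with positive top self-intersection. Hence $c(\widehat L+\widehat M)-\widehat N$ is big for large $c$, and genericity gives the claim.

The bundle $\widehat D$ is a difference of nef bundles, and $\widehat D-[f]$ is effective for smooth compactly supported $f\le\lambda$. So (2.3) gives
$$\int\Big(\int_{\mathcal X}\lambda\,\omega\wedge T_{x_n}\Big)d\iota\le\frac{(\widehat L\widehat D\mathbf H)_{x_n}}{\deg x_n}\longrightarrow0.\tag{2.4}$$

**Step 2** (Convergence on average). Let $\rho$ be regular on an affine open set $W\subset\mathcal X$. Let $f$ be smooth with compact support on the complex points of a spreading out of $(W,\rho)$. Put
$$I_n(\iota)=\int f\,dd^c\log^+|\rho|\wedge T_{x_n},\qquad I(\iota)=\int f\,dd^c\log^+|\rho|\wedge T .$$
The measures in $I_n$ have mass at most $b_n=h_{\rho^*O(1)}(x_n)$. By Proposition 2.1(1), $b_n$ tends to $b=\overline L^d\rho^*O(1)/(L^d)$, which bounds the mass of the measures in $I$.

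We claim that $\int I_n\,d\iota\to\int I\,d\iota$. This is clear if $b=0$. Otherwise, we may assume that $f$ is invariant under complex conjugation. Choose $c\in\mathbb R$ with $\int I\,d\iota+cc_0b>0$, which says that $\widehat L^d[f+c]\widehat H_\rho\mathbf H>0$.

Write $[f+c]=\widehat M_1-\widehat M_2$ with $\widehat M_i$ nef. For large $N$, Lemma 2.2 applies to $N\widehat L+\widehat M_1$ and $\widehat M_2$, with $m=d+1$ and the bundles $\widehat H_\rho,\widehat H_{a_1},\dots,\widehat H_{a_\ell}$. Genericity gives
$$\big((N\widehat L+[f+c])\widehat H_\rho\mathbf H\big)_{x_n}\ge0$$
for large $n$. By (2.3), $\liminf\int I_n\,d\iota+cc_0b\ge0$. Varying $c$ and replacing $f$ by $-f$ proves the claim.

**Step 3** (Choice of the embedding). The $I_n$ are uniformly bounded. Multiplying $f$ by functions of $\iota$ shows that $I_n\to I$ weakly in $L^2(d\iota)$.

Let $W$ run through a finite cover, $\rho$ through the countable ring $\mathcal O(W)$, and $f$ through a countable dense set. Apply Mazur's lemma in a weighted Hilbert sum. It gives convex combinations $T_m$ for which all these functions converge in $L^2$. Along a subsequence they converge almost everywhere, and by (2.4) we may also arrange that $\int\lambda\,\omega\wedge T_m\to0$ almost everywhere. Fix an embedding $\iota$ at which all this holds.

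**Step 4** (Identification of the limit). The $T_m$ have locally bounded mass by Proposition 2.1(1). If $T'$ is a limit point, then $(T'-T)\wedge dd^c\log^+|\rho|=0$ on $W$ for every $\rho$.

Let $z$ be a $\mathbb Q(\sqrt{-1})$-linear combination of affine coordinates on $W$. Taking $\rho=(z-w)/r$ and using uniform approximation, we get
$$(T'-T)\wedge dd^c\log\max(|z-w|,r)=0\qquad(w\in\mathbb C,\ r>0).$$
Average over $w$ with a smooth compactly supported weight, and let $r\to0$. This gives $(T'-T)\wedge dz\wedge d\bar z=0$. These forms span the $(1,1)$-forms at every point, so $T'=T$. ∎

## 3. Algebraic Dynamical Systems over a Complex Curve

In this section we fix an embedding $\iota$. A *chart* is a ball $V$ in the smooth locus of $\mathcal D$, together with coordinates $(z,s)$ on a neighborhood of $\overline V$ in $\mathcal X$ in which $\mathcal D=\{s=0\}$. We require $\pi(\overline V)$ to lie in a coordinate disc, and $\mathcal L$ to be trivial near $\overline V$.

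### 3.1. Cutoff Functions

The first lemma rests on the abundance of small inverse branches, as in [BD]. We obtain them from Oka's theorem on the boundary distance.

**Lemma 3.1.** *Let $V$ be a chart, $V_0\Subset V$ open, and $\eta>0$. There is a constant $C>0$ with the following property. For every open $O\subset V_0$ there are functions $\psi_j\in C_c^\infty(O)$ with*
$$0\le\psi_j\le1,\qquad dd^c\psi_j\le C\varphi^{j*}\kappa,\qquad\liminf_j\int\psi_j\,d\mu\ge\mu(O)-\eta .$$

*Proof.* We may assume that $\mu(V_0)>0$ and that $j$ is large. Put $N=q^j$. Implied constants are independent of $j$ and are uniform on compact subsets of $V$.

Lift $\Phi_j|_V$ to $\widetilde\Phi:V\to\mathbb C^{d+1}\smallsetminus0$ with $\log|\widetilde\Phi|=Ng+O(1)$. Let $J(z)$ be the Jacobian at $(z,1)$ of the map $\Psi(z,\zeta)=\zeta\widetilde\Phi(z)$. Cauchy's inequalities give $\log|J|\le O(N)$.

The form $(N\omega_j)^d$ is a constant times $|J|^2|\widetilde\Phi|^{-2d-2}$ times Lebesgue measure, and its mass on $V_0$ is bounded below. So $\sup_{V_0}\log|J|\ge-O(N)$. It follows that $\log|J|$ is $O(N)$ in $L^1_{\rm loc}$.

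**Step 1** (The boundary distance). The map $\Psi$ makes $\{J\ne0\}\times\mathbb C^*$ a Stein Riemann domain over $\mathbb C^{d+1}$. Let $\delta$ be its boundary distance, that is, the radius of the largest ball on which the local inverse exists. By Oka's theorem, $-\log\delta$ is psh. By homogeneity,
$$\delta=|\Psi|\,e^{-u(z)},$$
where $u=u_j\ge0$ is psh on $\{J\ne0\}$. Cauchy's inequality for the local inverse shows that $u\to\infty$ along $\{J=0\}$.

The first and second derivatives of $\Psi$ near $\zeta=1$ are at most $e^{O(N)}$, and $\|D\Psi^{-1}\|\le e^{O(N)}/|J|$. The quantitative inverse function theorem gives $\delta(z,1)\ge|J|^2e^{-O(N)}$. So for $c\ge0$,
$$2\log|J|\le p_c:=(u-c)^++2\log|J|\le O(N).$$
Thus $p_c$ extends to a psh function on $V$, and $dd^cp_c$ has local mass $O(N)$, uniformly in $c$.

**Step 2** (The function $u$ is bounded in measure). In the coordinates $\Psi$, the function $\delta$ is locally $1$-Lipschitz. It decreases at unit speed toward a singular point on the boundary of the maximal ball. Hence $|\nabla\delta|=1$ almost everywhere. The gradients of $|\Psi|$ and $u$ are orthogonal, so this reads
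$$du\wedge d^cu\wedge(N\omega_j)^{d-1}=c_d\,(e^{2u}-1)(N\omega_j)^d,\tag{3.1}$$
where $c_d>0$ depends only on $d$.

The function $w=p_c-p_{c+1}=\min((u-c)^+,1)$ satisfies
$$dw\wedge d^cw\le dd^c(w^2/2)+dd^cp_{c+1}.$$
The right side is positive and closed, of local mass $O(N)$. By CLN and (3.1), the local $\omega_j^d$-mass of $\{c\le u<c+1\}$ is $O(e^{-2c})$ for $c\ge1$. Therefore $\int\chi u\,\omega_j^d=O(1)$, where $\chi\ge0$ is a fixed cutoff equal to $1$ on $V_0$.

Apply Lemma 6.1 to the continuous function $\min(u,R)=p_0-p_R$. It gives
$$\int\chi\min(u,R)\,\omega^d\le O(1)+O\big((N+R)/N\big),$$
with constants independent of $R$. So we may fix $R$ with
$$\limsup_j\mu(V_0\cap\{u_j>R\})<\eta/2 .$$

**Step 3** (Cells). There is $r>0$, depending only on $R$, with the following property. If $u_j(x)\le R$, then $\Phi_j|_V$ has a holomorphic section through $x$ over the ball of radius $3r$ about $\Phi_j(x)$.

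Cover $\mathbb P^d$ by finitely many balls $B_i$ of radius $r$, and take a subordinate partition of unity $(\rho_i)$. An *$i$-cell* is a set $\sigma(B_i)$, where $\sigma:2B_i\to V$ is a holomorphic section of $\Phi_j$. For fixed $i$, distinct sections have disjoint images. They are finite in number, by comparison of volumes. Moreover,
$$\sum_\sigma\int_{2B_i}\sigma^*\kappa\wedge\omega_{FS}^{d-1}\le\int_V\kappa\wedge(N\omega_j)^{d-1}=O(N^{d-1}).$$
By Cauchy's inequalities, only $O(N^{d-1})$ cells have diameter above a given positive number.

The current $\sigma^*(N\omega)$ differs from $\omega_{FS}$ by a uniformly bounded potential. By CLN, every cell has $\mu$-mass $O(N^{-d})$. So the total mass of the large cells tends to zero.

Define
$$\psi_j=\sum_i\ \sum_{i\text{-cells }W\subset O}\mathbf 1_W\cdot\rho_i\circ\Phi_j .$$
This function is smooth, has compact support in $O$, and takes values in $[0,1]$. Also $dd^c\psi_j\le C'\Phi_j^*\omega_{FS}\le C\varphi^{j*}\kappa$, with $C$ independent of $O$ and $j$.

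Take a compact $Q\subset O$ with $\mu(O\smallsetminus Q)<\eta/2$. Then $\psi_j(x)=1$ whenever $x\in Q$, $u_j(x)\le R$, and all cells containing $x$ have diameter less than $\operatorname{dist}(Q,\partial O)$. The lemma follows. ∎

### 3.2. Mixing along the Divisor

For a continuous function $E$ on $\mathcal X$, put $\bar E(t)=\int E\,d\mu_t$. This is a continuous function of $t$.

**Lemma 3.2.** *Let $V$ be a chart and $\chi\in C_c^\infty(V)$. Then*
$$\int\chi\cdot E\circ\varphi^j\,d\mu\longrightarrow\int\chi\cdot\bar E\circ\pi\,d\mu .$$

*Proof.* We may assume that $E$ is smooth and $0\le E\le1$. Then $\pm dd^c(E\circ\varphi^j)\le C\varphi^{j*}\kappa$ on $V$, and the right side has mass $O(q^j)$. By Lemma 6.1, uniformly in $j$,
$$\int_V\chi\,E\circ\varphi^j\,\omega^d=q^{-jd}\int_V\chi\,\varphi^{j*}(E\omega_l^d)+O(q^{-l}).$$

Let $E_l(t)=\int_{X_t}E\omega_l^d/(L^d)$. The form $\Omega=(E-E_l\circ\pi)\omega_l^d$ has integral zero on each fiber. Using a smooth trivialization over a disc, write
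$$\Omega=d\eta_0+dt\wedge\eta_1+d\bar t\wedge\eta_2$$
with smooth $(2d-1)$-forms $\eta_i$. Then $\int_V\chi\,\varphi^{j*}\Omega$ is a sum of integrals of the $\varphi^{j*}\eta_i$ against fixed $1$-forms.

If $s_1\ge\dots\ge s_d$ are the singular values of $D\varphi^j|_V$, then $|\varphi^{j*}\eta_i|\le C_l(s_1\cdots s_d)(s_1\cdots s_{d-1})$. By Cauchy–Schwarz and CLN,
$$\Big|\int_V\chi\,\varphi^{j*}\Omega\Big|^2\le C_l'\int_V(\varphi^{j*}\kappa)^d\int_V\kappa\wedge(\varphi^{j*}\kappa)^{d-1}=O_l(q^{j(2d-1)}).$$
So $\int_V\chi\,E\circ\varphi^j\,\omega^d=\int_V\chi\,E_l\circ\pi\,\omega_{j+l}^d+O(q^{-l})+O_l(q^{-j/2})$. Let $j\to\infty$ and then $l\to\infty$, noting that $E_l\to\bar E$ locally uniformly. ∎

### 3.3. Tame Sets

Let $\Lambda\subset\mathcal X$ be closed with $\varphi(\Lambda)\subset\Lambda$. We call $\Lambda$ *tame* if the following holds for all but countably many $t_0\in\mathcal U$. For every $\varepsilon>0$ there are a constant $a$ and a continuous function $E\ge0$, defined near $X_{t_0}$, such that
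$$\int E\,d\mu_{t_0}<\varepsilon\qquad\text{and}\qquad dd^cE\ge\kappa-a\omega\ \text{ near }\Lambda\cap X_{t_0}.\tag{3.2}$$
Here neighborhoods are taken in $\mathcal X$. The notion does not depend on $\kappa$, and is preserved by shrinking $\mathcal U$. Adding the functions $E$ of the factors shows that a fiber product of tame sets is tame.

Let $\Lambda_{\rm pre}$ be the closure of the union of the curves $C_x$ with $x$ preperiodic. For a closed point $\beta$, put
$$\Lambda_\beta=\bigcap_m\overline{\bigcup_{l\ge m}\varphi^{-l}(C_\beta)}.$$
For triangular maps, we use only points $x$ and $\beta$ of $\mathbb A^d$.

**Proposition 3.3.**

1. *For an endomorphism of an abelian variety, and for a rational map without exceptional points, $\mathcal X$ itself is tame.*
2. *For every rational map and every triangular map, $\Lambda_{\rm pre}$ and $\Lambda_\beta$ are tame.*

*Proof.* **Abelian varieties.** Here $\omega$ is the Betti form. It is smooth and semipositive, and it is positive on the fibers. So $\omega+dd^c|t|^2$ is positive, and $E=C|t-t_0|^2$ works.

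**Rational maps.** Let $f$ be a complex rational map of degree $q$, with Julia set $J$ and equilibrium measure $\mu_f$. Let $Z\subset\mathbb P^1$ be closed. Suppose that alternative (b) of Lemma 6.3 holds for $\mu_f$ and $Z$, with disc $U$. We claim that $U$ lies in the basin of an exceptional cycle.

Choose a subsequence $f^{k_i}$ converging locally uniformly, on the Fatou component containing $U$, to a map $H$. Let $\Gamma$ be the kernel defined before Lemma 6.3, and let $\xi$ be $\max(\Gamma(\cdot,w),-M)$ minus its $\mu_f$-mean.

Since $\mu_f$ is mixing, $\xi\circ f^{k_i}\to0$ weakly in $L^2(\mu_f)$. By the Banach–Saks theorem, the Cesàro means $S_N$ of a subsequence tend to $0$ in $L^2(\mu_f)$. They satisfy $dd^cS_N\ge-a_N\mu_f$, so (b) gives $\xi\circ H\le0$ on $U$. Letting $M\to\infty$, we obtain
$$\Gamma(y,w)\le0\qquad(y\in H(U),\ w\in\mathbb P^1).$$
The function $\Gamma(y,\cdot)$ is upper semicontinuous with mean zero, so it vanishes on $J$. In particular $y\notin J$.

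For distinct $w_1,w_2\in J$, the equation $\Gamma(y,w_1)=\Gamma(y,w_2)$ defines a circle. So $H$ is a constant $y$ in the Fatou set. By the classification of periodic Fatou components, $y$ is an attracting periodic point.

Move $y$ to $\infty$. The logarithmic potential of $\mu_f$ is then constant on $J$, so $\mu_f$ is the harmonic measure of $J$ from $\infty$. Lopes's theorem [Lop, OS] says that a rational map that fixes $\infty\notin J$ and has this property is a polynomial. Applying it to an iterate of $f$ proves the claim.

Now return to the family. The totally ramified fixed points of $\varphi^2$ form a Zariski closed subset of $\mathcal X$. So, for all but finitely many $t_0$, the exceptional points of $\varphi_{t_0}$ lie on the closure $\mathcal E$ of the generic exceptional set.

The basin of $\mathcal E$ is open in $\mathcal X$, and its only preperiodic points lie on $\mathcal E$. Its compact subsets converge uniformly to $\mathcal E$ under iteration. So over $t_0$ the basin meets $\Lambda_\beta$ only in $\mathcal E$, unless $C_\beta\not\subset\mathcal E$ and $C_\beta$ meets $\mathcal E$ over $t_0$. That excludes finitely many $t_0$.

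Thus, in each case of the proposition, alternative (a) holds for $Z=\Lambda\cap X_{t_0}$. Write $\omega=\omega_{FS}+dd^cG$ on $\mathcal U\times\mathbb P^1$, using the polarization $O(1)$. With $h$ and $a$ as in (a), a fixed multiple of
$$h(z)-aG(t,z)+|t-t_0|^2$$
satisfies (3.2).

**Triangular maps.** Write $y=(z_1,\dots,z_{i-1})$ and $z=z_i$, and let $\varphi$ also denote the induced map on the $y$-space. Put $f_y=P_i(y,\cdot)$. Let $\alpha$ be its leading coefficient and $c(y)$ the mean of its roots. Call the index $i$ *monomial* if
$$f_y(z)=\alpha(z-c(y))^q+c(\varphi y)\quad\text{identically}.$$
For all but finitely many $t_0$, the monomial indices of $\varphi_{t_0}$ are those of $\varphi$. Fix such a $t_0$.

Let $G$ be the escape rate function on $\mathbb C^i$, and let $K_i=\{G=0\}$. Let $Z_i\subset K_i$ be the compact set on which $|\alpha(z-c(y))^{q-1}|\in\{0,1\}$ for each monomial index at most $i$. Under $\varphi$, the function $G$ is multiplied by $q$ and these absolute values are raised to the $q$th power. Hence $\Lambda\cap X_{t_0}\subset Z_d$ for $\Lambda=\Lambda_{\rm pre}$ or $\Lambda_\beta$, after excluding finitely many more $t_0$.

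For $y\in K_{i-1}$, the probability measure $m_y=dd^c_zG(y,z)$ depends continuously on $y$ and satisfies $f_y^*m_{\varphi y}=q\,m_y$. The equilibrium measure on $\mathbb C^i$ is
$$m^{(i)}=\int\delta_y\otimes m_y\,dm^{(i-1)}(y).$$
Indeed, the right side is totally invariant and charges no proper subvariety; see [BD] and compare [Jon]. This measure is carried by $Z_i$.

Let $Z_y$ be the fiber of $Z_i$ over $y\in Z_{i-1}$. Let $\epsilon(y)$ be the infimum of $\int h\,dm_y$ over smooth functions $h$ on $\mathbb C$ with $h>0$ and $dd^ch>\omega_{FS}$ on $Z_y$. The function $\epsilon$ is bounded and upper semicontinuous. We claim that it vanishes $m^{(i-1)}$-almost everywhere.

By ergodicity we may assume that the orbit of $y$ accumulates at every point of $\operatorname{supp}m^{(i-1)}$. Apply Lemma 6.3 to $m_y$ and $Z_y$, with potential $G(y,z)-\frac12\log(1+|z|^2)$. In case (a), the functions $h+\frac a2\log(1+|z|^2)$ show that $\epsilon(y)=0$.

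Suppose we are in case (b), with disc $U$. Then $Z_y$ has interior, so $i$ is not monomial. Given $y'\in\operatorname{supp}m^{(i-1)}$, choose integers $k_l$ with $k_{l+1}\ge k_l+2$ and $\varphi^{k_l}y\to y'$. We may assume that the fiber iterates $f_y^{k_l}$ converge locally uniformly on $U$ to a function $H$. For a polynomial $\xi$ of degree at most $q$, put
$$\xi_l=\xi\circ f_y^{k_l}-\int\xi\,dm_{\varphi^{k_l}y}.$$
The average of $\xi$ over the fibers of a polynomial of degree greater than $q$ is constant. So the $\xi_l$ are orthogonal in $L^2(m_y)$, and they are uniformly bounded there. On a large disc, put
$$S_N=\Big(\operatorname{Re}\frac1N\sum_{l\le N}\xi_l-a_NG(y,\cdot)\Big)^+ .$$
For large $a_N$ this vanishes near the boundary, and we extend it by zero. Applying (b) to these functions, for $\xi$ and its complex multiples, gives $\xi\circ H=\int\xi\,dm_{y'}$ on $U$. Thus $H=c(y')$ and
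$$\int(z-c(y'))^n\,dm_{y'}=0\qquad(1\le n\le q).$$
For $n<q$, Newton's identities turn this into $f_{y'}=\alpha(z-c(y'))^q+b$. The case $n=q$ gives $b=\int f_{y'}\,dm_{y'}=c(\varphi y')$. The points $y'$ are Zariski dense, so $i$ is monomial. This contradiction proves the claim.

We now show by induction on $i$ that there are smooth functions on $\mathbb C^i$ of arbitrarily small $m^{(i)}$-integral that are positive, with Levi form greater than the identity, on $Z_i$. The claim and a partition of unity in $y$ give a smooth $h$ of arbitrarily small integral with $h>0$ and $\partial_z\partial_{\bar z}h>2$ on $Z_i$. By induction we may add a positive function of $y$ with arbitrarily large Levi form and arbitrarily small integral. This completes the induction.

For $i=d$, multiply $h$ by a cutoff that equals $1$ near $Z_d$ and is supported in $\{h>0\}$, and add $|t-t_0|^2$. A fixed multiple of the result satisfies (3.2). ∎

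## 4. Proof of the Equidistribution Theorem

The *limit set* of $(x_n)$ at an embedding $\iota$ consists of all accumulation points in $\mathcal X$ of sequences $y_n\in C_{x_n}$.

**Theorem 4.1.** *Let $k$ be finitely generated over $\mathbb Q$, and let $(X,\varphi,L)$ be a dynamical system over $K$ with $X$ smooth and geometrically connected. Let $(x_n)$ be generic and arithmetically small. If, for every embedding $\iota$, its limit set lies in a tame set, then $(x_n)$ is logarithmically equidistributed.*

We first deduce the theorems of the introduction.

*Proof of Theorem 1.2.* Fix $D$ and $v$. All the data descend to a finitely generated subfield $k_0\subset k$, and the $x_n$ are algebraic over $k_0(\mathcal B)$. The integral $\int\lambda_v\,d\mu_{x,v}$ is a normalized intersection number over $v$. It is unchanged by extension of constants, since the geometric components of $x$ are conjugate. The same holds for truncations of $\lambda_v$, and hence for $\int\lambda_v\,d\mu_{\varphi,v}$. So we may take $k=k_0$.

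Preperiodic points have Moriwaki height zero. If $\varphi^{m_n}(x_n)=\beta$, then genericity forces $m_n\to\infty$, so $h^{\widehat H}(x_n)=q^{-m_n}h^{\widehat H}(\beta)\to0$. In both cases the limit set lies in a fiber product of tame sets from Proposition 3.3. Theorem 4.1 applies. ∎

*Proof of Theorem 1.1.* If (1) holds, then $\mathcal X$ is tame by Proposition 3.3, and Theorem 4.1 gives (2).

For the converse we adapt the examples of [Aut, BIR]. Suppose $f_1$ has an exceptional point. After a finite extension and a change of coordinate, $P=f_1\circ f_1$ is a polynomial of degree $Q=q^2$. Fix $v$, and take $\alpha\in K$ with $|\alpha|_v$ so large that
$$|P^n(z)|_v=|P^n(\alpha)|_v\ge\exp(Q^n)\qquad(|z-\alpha|_v\le1,\ n\ge1),$$
where $P^n$ is the $n$th iterate. By the non-archimedean Rouché theorem, the equation $(z-\alpha)P^n(z)=1$ has a root $z_n$ in this disc. It has degree at most $Q^n+1$, and $0<|z_n-\alpha|_v\le\exp(-Q^n)$. So $(z_n)$ is generic in $\mathbb P^1$. For the divisor $\alpha$ and every $M$,
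$$\liminf_n\int(\lambda_v-M)^+\,d\mu_{z_n,v}\ge1 ,$$
so $\lambda_v$ is not uniformly integrable. On the other hand,
$$Q^nh^{\widehat H}(z_n)=h^{\widehat H}\big(1/(z_n-\alpha)\big)\le h^{\widehat H}(z_n)+O(1),$$
so $(z_n)$ is arithmetically small.

Preperiodic points of the other factors are Zariski dense [Fak], and $K$ is countable. So we can complete $z_n$ by preperiodic coordinates to a generic sequence in $X$. This sequence violates (2). ∎

*Proof of Theorem 4.1.* Suppose the theorem fails for $D$ and $v$. By (2.2), after passing to a subsequence there is $c>0$ with
$$\int\lambda_v\,d\mu_{x_n,v}\ge\int\lambda_v\,d\mu_{\varphi,v}+c\qquad\text{for all }n .$$
Choose $\mathcal U$ not containing $v$. Take $\iota$ and $T_m$ from Proposition 2.3, and let $\Lambda$ be a tame set containing the limit set.

**Step 1** (Missing intersections). The places in $\mathcal U$ contribute to (2.1) exactly the mass of $[\mathcal D]\wedge T_{x_n}$. At such a place $w$ we have $\int\lambda_w\,d\mu_{\varphi,w}=0$, because $\mu_{\varphi,w}$ is the Dirac mass at the point reducing to the generic point of the fiber.

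Apply (2.2) at the finitely many remaining places, together with the three parts of Proposition 2.1. We obtain
$$\limsup_n\int_{\mathcal X}[\mathcal D]\wedge T_{x_n}\le\mu(\mathcal D)-cn_v .$$
After passing to a subsequence, $[\mathcal D]\wedge T_m$ converges vaguely to a measure $\nu$ on $\mathcal D$ with
$$\nu(\mathcal D)<\mu(\mathcal D).\tag{4.1}$$
We will contradict this by showing that $\nu\ge\mu$. Limits of intersection measures along a marked point are analyzed in a related way in [DF].

**Step 2** (A Jensen inequality). Let $V$ be a chart and $Q\subset V$ a compact set. Let $F$ be continuous on $V$ with $\sup_{V\smallsetminus Q}F<0$, and let $\psi\in C_c^\infty(\{F>0\})$. Suppose that, for some $a\ge0$,
$$dd^cF\ge-a\omega\quad\text{and}\quad dd^c(F-\psi)\ge-a\omega\qquad\text{near }\Lambda\cap Q\text{ in }V .$$
We claim that
$$\int(F^+-\psi)\,d\nu\le\int(F^+-\psi)\,d\mu.\tag{4.2}$$

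In the coordinates of the chart, put
$$\widetilde F(z,s)=F(z)+a\big(g(z,0)-g(z,s)\big),\qquad\Theta(z,s)=\widetilde F(z,s)^+-\psi(z).$$
Work in a thin tube $|s|\le r_0$. If $r_0$ is small, then $\widetilde F<0$ for $z\notin Q$, and $\widetilde F>0$ for $z\in\operatorname{supp}\psi$. Since $\Lambda$ is closed, we may also assume that $\widetilde F+ag$ and $\widetilde F-\psi+ag$ are psh near the points of $\Lambda$ in the tube with $z\in Q$.

Thus $\Theta$ vanishes for $z\notin Q$, and $dd^c\Theta\ge-a\omega$ near $\Lambda$. By the definition of the limit set, this inequality holds along the part of $C_{x_n}$ in the tube for all large $n$.

For $r<r_0$, choose a radial function $\gamma_r(s)\ge0$, compactly supported in $|s|<r$, with
$$dd^c\gamma_r=\alpha_r-[s=0],$$
where $\alpha_r$ is a smooth probability form in $s$. Then $\gamma_r\le C\lambda$ for $z\in Q$. Green's formula on the normalizations of the curves gives, for large $m$,
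$$\int\Theta\,(\alpha_r-[\mathcal D])\wedge T_m=\int\gamma_r\,dd^c\Theta\wedge T_m\ge-aC\int\lambda\,\omega\wedge T_m .$$
By Proposition 2.3, the limit of this inequality is $\int\Theta\,d\nu\le\int\Theta\,\alpha_r\wedge T$.

The measure $\alpha_r\wedge T$ is an average over $|s|<r$ of the slices $(dd^c_zg(z,s))^d/(L^d)$. As $g$ is continuous, it tends to $\mu$ when $r\to0$. This proves (4.2).

**Step 3** (The test function). Let $O\Subset V$ be open and let $\eta>0$. Take $C$ from Lemma 3.1 with $V_0=O$, and put $\varepsilon=\eta/C$.

The measure $\pi_*\mu$ has no atoms, so (3.2) applies at almost every $t_0$. Choose finitely many disjoint compact subsets of $\mathcal U$ that carry all but $\eta$ of $\pi_*(\mu|_O)$, each lying in a small neighborhood of one such $t_0$. Patch the corresponding functions by cutoffs from the base. We get an open set $\Delta\subset\mathcal U$ and a bounded continuous $E\ge0$ on $\mathcal X$ such that
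$$\mu(O\smallsetminus\pi^{-1}\Delta)\le\eta,\qquad\bar E<\varepsilon\text{ on }\Delta,\qquad dd^cE\ge\kappa-a\omega\text{ near }\Lambda\cap\pi^{-1}\Delta .$$

Put $O'=O\cap\pi^{-1}\Delta$ and $R=1+\sup E$. Choose $f\in C_c^\infty(O')$ with $0\le f\le R+\varepsilon$ and $\mu(O\cap\{f\ne R+\varepsilon\})<2\eta$. Lemma 6.2 gives a continuous function $b$ with $0\le b\le f$ and $dd^cb\ge-a'\omega$, such that the open set $O''=\{b>R\}$ satisfies $\mu(O\smallsetminus O'')<3\eta$.

Let $\psi_j\in C_c^\infty(O'')$ be given by Lemma 3.1, and set
$$F_j=C\,(E\circ\varphi^j+b-R).$$
Then $F_j\le-C$ outside $Q=\operatorname{supp}f$, and $F_j>0$ on $O''$. Since $\varphi^j(\Lambda)\subset\Lambda$ and $\varphi^{j*}\omega=q^j\omega$, there is a constant $a_j$ with
$$dd^cF_j\ge C\varphi^{j*}\kappa-a_j\omega\qquad\text{near }\Lambda\cap Q .$$
So Step 2 applies to $F_j$ and $\psi_j$.

Choose $\chi\in C_c^\infty(O')$ with $\mathbf 1_Q\le\chi\le1$. Then $F_j^+\le C\chi\,(E\circ\varphi^j+\varepsilon)$, and (4.2) gives
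$$-\nu(O)\le\int(F_j^+-\psi_j)\,d\nu\le C\int\chi\,(E\circ\varphi^j+\varepsilon)\,d\mu-\int\psi_j\,d\mu .$$
Let $j\to\infty$. By Lemmas 3.1 and 3.2,
$$-\nu(O)\le2\eta\,\mu(O)-\mu(O)+4\eta .$$
As $\eta$ is arbitrary, $\nu(O)\ge\mu(O)$. So $\nu\ge\mu$ on every chart. The singular locus of $\mathcal D$ has $\mu$-measure zero, and we have contradicted (4.1). ∎

## 5. Corollaries of the Equidistribution Theorem

For a subvariety $Y$, let $\mu_{Y,\varphi,v}$ be its canonical probability measure, as in [Fab].

**Corollary 5.1.** *Let $(X,\varphi,L)$ be as in Theorem 1.2, and let $(Y_n)$ be a generic sequence of preperiodic subvarieties. Then $\int f\,d\mu_{Y_n,\varphi,v}\to\int f\,d\mu_{\varphi,v}$ for all $v$, $D$ and $f$ as in the definition of logarithmic equidistribution.*

*Proof.* Weak convergence is [Fab, Thm. 4.1], so it suffices to bound the integrals of $\lambda_v$ from above. Preperiodic points are dense in $Y_n$ [Fak]. Apply [Fab, Thm. 4.1] on $Y_n$ to truncations of $\lambda_v$. It shows that every dense open subset of $Y_n$ contains a preperiodic point $x_n$ with
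$$\int\lambda_v\,d\mu_{x_n,v}\ge\min\Big(n,\int\lambda_v\,d\mu_{Y_n,\varphi,v}\Big)-\frac1n .$$
All preperiodic points are algebraic over one countable field, so a diagonal choice makes $(x_n)$ generic in $X$. Now apply Theorem 1.2. ∎

The next corollary covers, for example, Lattès maps of $\mathbb P^d$ induced by endomorphisms of abelian varieties, and symmetric powers of rational maps.

**Corollary 5.2.** *The conclusion of Theorem 1.2 holds for every dynamical system that is the image of one of its systems under a finite surjective equivariant morphism.*

*Proof.* Lift the points and pull back the test function. The orbit measures push forward to the orbit measures, and hence so do their weak limits. ∎

Let $S$ be a finite set of places. A point $x\notin D$ is *$S$-integral* if $\lambda_v$ vanishes on its orbit for all $v\notin S$.

**Corollary 5.3.** *Suppose some component of $D$ has positive dynamical height.*

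1. *In the situation of Theorem 1.1(1), let $\widehat H$ be nef and big. There is $\varepsilon>0$ such that the $S$-integral points with $h^{\widehat H}<\varepsilon$ are not Zariski dense.*
2. *In the situation of Theorem 1.2, the $S$-integral points that are preperiodic, or lie in the backward orbit of $\beta$, are not Zariski dense.*

*Proof.* Otherwise, working over a countable field of definition, we find a generic sequence of $S$-integral points that is logarithmically equidistributed and has $h_\varphi(x_n)\to0$. By (2.1),
$$h_{\overline D}(x_n)\to\sum_{v\in S}n_v\int\lambda_v\,d\mu_{\varphi,v}.$$
Proposition 2.1 then forces $(\overline L|_D)^d\le0$. This is a contradiction, since every component of $D$ has nonnegative height. ∎

Part 2 is a function field form, in any dimension, of the conjectures of Ih [BIR] and Sookdeo [Soo] for these systems. We expect the restriction on the system to be unnecessary.

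**Conjecture 5.4.** *The conclusion of Theorem 1.2 holds for every dynamical system over the function field of a curve in characteristic zero.*

## 6. Appendix

In the first two lemmas, $V\subset\mathbb C^d$ is a ball. The first is a variant of the estimates of Dinh/Sibony for differences of psh functions [DS].

**Lemma 6.1.** *Let $\chi\in C_c^\infty(V')$ with $V'\Subset V$ open. Let $g,g'$ be continuous psh functions on $V$ with $|g|,|g'|\le c$. Let $w$ be continuous with $0\le w\le R$, and suppose $dd^cw=S_1-S_2$, where the $S_i$ are positive closed currents of mass at most $M$ on $V'$. Then*
$$\Big|\int\chi w\,\big((dd^cg)^d-(dd^cg')^d\big)\Big|\le C(M+R)\sup|g-g'|,$$
*where $C$ depends only on $\chi$, $V'$ and $c$.*

*Proof.* By convolution we may assume that $w$ and the $S_i$ are smooth. The closed form $P=dd^c(w^2/2R)+S_2$ dominates $dw\wedge d^cw/R$, and has mass $O(M+R)$ near $\operatorname{supp}\chi$. By Cauchy–Schwarz,
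$$\pm dd^c(\chi w)\le C\big(S_1+S_2+P+R\,dd^c|z|^2\big).$$
The integral equals
$$\int(g-g')\,dd^c(\chi w)\wedge\sum_i(dd^cg)^i\wedge(dd^cg')^{d-1-i},$$
and CLN gives the bound. ∎

**Lemma 6.2.** *Let $\omega=dd^cg$ with $g$ continuous and psh near $\overline V$, and let $0\le f\in C_c^\infty(V)$. For $a\ge1$ there is a continuous function $b$ with*
$$0\le b\le f,\qquad dd^cb\ge-a\omega,\qquad\int(f-b)\,\omega^d=O(1/a).$$

*Proof.* Let $g_a$ be the largest psh function below $g+f/a$. It is at least $g$, and equals $g$ off $\operatorname{supp}f$. It is continuous [Wal], and $(dd^cg_a)^d$ is carried by $\{g_a=g+f/a\}$ [BT].

Put $b=a(g_a-g)$ and $w=f-b$, and let $S=\sum_i\omega^i\wedge(dd^cg_a)^{d-1-i}$. Since $\int w\,(dd^cg_a)^d=0$,
$$a\int w\,\omega^d=-\int w\,dd^cb\wedge S=-\int w\,dd^cf\wedge S-\int dw\wedge d^cw\wedge S .$$
The last integral is nonnegative, and the one before it is bounded by CLN. ∎

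Now let $m=\omega_{FS}+dd^cG$ be a probability measure on $\mathbb P^1(\mathbb C)$ with $G$ continuous. Using the chordal distance, put
$$\Gamma(z,w)=\log\operatorname{dist}(z,w)-G(z)-G(w)+\text{const}.$$
Then $dd^c_z\Gamma=\delta_w-m$. We choose the constant so that $\int\Gamma(z,w)\,dm(w)=0$ for all $z$.

**Lemma 6.3.** *For a closed set $Z\subset\mathbb P^1(\mathbb C)$, at least one of the following holds.*

*(a) For every $\varepsilon>0$ there are a smooth function $h$ and $a\in\mathbb R$ such that*
$$dd^ch+a\omega_{FS}>\omega_{FS}\text{ on }Z,\qquad h-aG>0,\qquad\int(h-aG)\,dm<\varepsilon .$$

*(b) There is an open disc $U\subset Z\smallsetminus\operatorname{supp}m$ with the following property. Let $S_N$ be continuous functions on $\mathbb P^1$ with $dd^cS_N\ge-a_Nm$ for some $a_N\ge0$, and with $\int S_N^+\,dm\to0$. If $S_N\to S$ locally uniformly on $U$, then $S\le0$ on $U$.*

*Proof.* Suppose (a) fails for $\varepsilon$. Write $\Delta h=dd^ch/\omega_{FS}$. The image of the linear map
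$$(h,a)\mapsto\Big((a+\Delta h)|_Z,\ h-aG,\ \int(h-aG)\,dm\Big)\in C(Z)\times C(\mathbb P^1)\times\mathbb R$$
misses the open convex set $\{(u_1,u_2,s):u_1>1,\ u_2>0,\ s<\varepsilon\}$. By Hahn–Banach there are positive measures $\tau$ on $Z$ and $\sigma$ on $\mathbb P^1$ and a number $c\ge0$, not all zero, with $\tau(Z)\ge c\varepsilon$ and
$$\int(a+\Delta h)\,d\tau=\int(h-aG)\,d(cm-\sigma)\qquad\text{for all }h,a.\tag{6.1}$$
Taking $h=1$ and $a=0$ shows that $\sigma$ has mass $c$. Hence $\tau\ne0$.

Taking $a=0$ shows that $\tau=\gamma\,\omega_{FS}$ with $dd^c\gamma=cm-\sigma$. So $cG-\gamma$ is quasi-subharmonic, and we may take $\gamma$ lower semicontinuous and nonnegative. The set $\{\gamma>0\}$ is open, nonempty and contained in $Z$.

Let $F\ge0$ be continuous with $dd^cF+am\ge0$. Smooth $h=F+aG$ by averaging over rotations, and apply (6.1). By the lower semicontinuity of $\gamma$, the limit gives
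$$\int\gamma\,(dd^cF+am)\le c\int F\,dm.\tag{6.2}$$
The case $F=0$, $a=1$ shows that $\{\gamma>0\}$ misses $\operatorname{supp}m$. Let $U$ be a disc with closure in $\{\gamma>0\}$.

Suppose that $S_N$ and $S$ are as in (b), with $S(z_0)>0$. Let $\theta$ be $\max(\Gamma(\cdot,z_0),-M)$ minus its supremum. For large $M$, the probability measure $dd^c\theta+m$ is supported in a small neighborhood of $z_0$ on which $S>S(z_0)/2$.

For small $\eta>0$ and all large $N$, the function $F_N=(S_N+\eta\theta)^+$ equals $S_N+\eta\theta$ on this neighborhood. Then (6.2) gives
$$0<\eta\inf_U\gamma\le c\int F_N\,dm\le c\int S_N^+\,dm\longrightarrow0,$$
which is absurd. ∎
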